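# Local mean-field spin systems in quantile coordinates: a short proof of the Bashiri–Bovier theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bashiri and Bovier proved a gradient flow representation, a path large deviation principle and a hydrodynamic limit for unbounded spins with local mean-field interaction. We give a short proof of all three statements from textbook tools. Conditional quantiles turn the macroscopic equation into a monotone evolution in a fixed Hilbert space. Time reversal supplies the regularity needed for the upper bound. For the lower bound we truncate the drift as a function of rank rather than of position. The hypotheses are slightly weaker, and the topologies stronger, than in the original theorem.

## 1. The theorem

Fix $T>0$ and let $\mathbb T=\mathbb R/\mathbb Z$. Points of $\mathbb T\times\mathbb R$ are written $(x,\theta)$, a prime means $\partial_\theta$, and $\mu(f)=\int f\,d\mu$. Relative entropy, also with respect to a finite measure, is $\mathcal H$. Constants $c,C>0$ do not depend on $N$. Throughout we assume:

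**(A)** $J:\mathbb T\to\mathbb R$ is continuous and even, and $\Psi$ is a polynomial with $\Psi(\theta)\ge c_0\theta^2-C$ for some $c_0>\|J\|_\infty$.

Put $\lambda=\min\Psi''-\|J\|_\infty$ and
$$h_\mu(x)=\int J(x-y)\,\theta\,\mu(dy,d\theta),\qquad a_\mu=\Psi'-h_\mu,\qquad \mathcal E(\mu)=\mu\big(\Psi-\tfrac12\theta h_\mu\big).$$

**The spins.** For $\Theta=(\theta^k)_{0\le k<N}$, let $x_k=k/N$, $K^N=\frac1N\sum_k\delta_{(x_k,\theta^k)}$ and $H_N=N\mathcal E(K^N)$. The dynamics is $d\Theta=-\nabla H_N\,dt+\sqrt2\,dB$, that is,
$$d\theta^k_t=-a_{K^N_t}(x_k,\theta_t^k)\,dt+\sqrt2\,dB^k_t .$$
The drift is one-sided Lipschitz, so there is no explosion. Let $Q_N$ be the law of the path and $\mu^N_t$ the law of $\Theta_t$. Put
$$\pi_N=e^{-H_N}d\Theta,\qquad F^N_t=\tfrac1N\mathcal H(\mu_t^N|\pi_N).$$
Let $\mathcal C$ be the space of $W_1$-continuous curves of probability measures on $\mathbb T\times\mathbb R$ with finite first moment, with the uniform $W_1$ metric. We regard $K^N=(K^N_t)_{t\le T}$ as a random element of $\mathcal C$.

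**The limit.** Let $\mathcal P$ be the set of probability measures $\mu=dx\,\mu^x(d\theta)$ with $\mu(\theta^2)<\infty$, with the metric
$$W^L(\mu,\sigma)^2=\int_{\mathbb T} W_2(\mu^x,\sigma^x)^2dx .$$
Let $S(\mu)=\iint\rho\log\rho$ if $\mu$ has a density $\rho$, and $S(\mu)=\infty$ otherwise. The free energy is $F=S+\mathcal E$. Its slope is
$$|\partial F|(\mu)=\limsup_{\sigma\to\mu}\frac{(F(\mu)-F(\sigma))^+}{W^L(\mu,\sigma)},$$
taken to be $\infty$ if $F(\mu)=\infty$.

Let $AC$ be the set of absolutely continuous curves in $\mathcal P$ whose metric speed $|\dot\nu_t|$ is in $L^2(0,T)$. Define
$$\mathcal J(\nu)=F(\nu_T)-F(\nu_0)+\frac12\int_0^T\big(|\dot\nu_t|^2+|\partial F|^2(\nu_t)\big)\,dt$$
if $\nu\in AC$ and the integral is finite. We call such curves *regular*; we will see that $F$ is finite along them. Otherwise $\mathcal J(\nu)=\infty$.

We identify a curve $\nu$ with the measure $dt\,\nu_t$, and write $\|\cdot\|_\mu$ and $\|\cdot\|_\nu$ for $L^2$ norms. As in [BB], a curve $\nu\in AC$ is a *gradient flow* of $F$ if
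$$\partial_t\nu+\partial_\theta(v\nu)=0\tag{1}$$
for some $v\in L^2(\nu)$ with the following properties for a.e. $t$. The field $v_t$ is tangent, meaning that it lies in the $L^2(\nu_t)$-closure of $\{\varphi':\varphi\in C_c^\infty\}$. Moreover $F(\nu_t)<\infty$ and
$$F(\sigma)\ge F(\nu_t)-\nu_t\big(v_t(\tau-\theta)\big)+\tfrac\lambda2W^L(\nu_t,\sigma)^2\quad\text{for all }\sigma\in\mathcal P,\tag{2}$$
where $\tau(x,\cdot)$ is the monotone map from $\nu_t^x$ to $\sigma^x$.

**Initial data.** We use two conditions.

**(B)** $\mu_0^N=\bigotimes_k\rho_0(x_k,\theta^k)\,d\theta^k$, where $\rho_0$ is upper semicontinuous, each $\rho_0(x,\cdot)$ is a probability density, and $\rho_0\le Ce^{-7\Psi/8}$. We put $\mu_0=\rho_0\,dx\,d\theta$.

**(B′)** For some $\mu_0\in\mathcal P$, we have $K_0^N\to\mu_0$ weakly in probability and $F_0^N\to F(\mu_0)<\infty$.

**Theorem.**

**(I)** *Let $\mu_0\in\mathcal P$ with $F(\mu_0)<\infty$. There is exactly one gradient flow $\mu=(\mu_t)$ of $F$ starting at $\mu_0$, and each $\mu_t$ has a density. We have $\mathcal J\ge0$, and $\mu$ is the only curve from $\mu_0$ with $\mathcal J=0$. It is also the only weakly continuous curve in $\mathcal P$ from $\mu_0$ that satisfies $\int_0^T|\partial F|^2(\mu_t)\,dt<\infty$ and, in distributions,*
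$$\partial_t\mu=\partial_\theta^2\mu+\partial_\theta(a_{\mu_t}\mu).\tag{3}$$
*Two flows satisfy $W^L(\mu_t,\tilde\mu_t)\le e^{-\lambda t}W^L(\mu_0,\tilde\mu_0)$.*

**(II)** *Under (B), $K^N$ satisfies the large deviation principle in $\mathcal C$ with speed $N$ and good rate function*
$$I(\nu)=\mathcal H(\nu_0|\mu_0)+\tfrac12\mathcal J(\nu).$$

**(III)** *Under (B) or (B′), $K^N\to\mu$ in probability in $\mathcal C$. For every $t\in[0,T]$, we have $F^N_t\to F(\mu_t)$, and $W_2(K^N_t,\mu_t)\to0$ in probability.*

This contains Results I–III of [BB]. Their large deviation principle uses the weak topology on measures, and follows from (II) by the contraction principle. Their assumptions on $\kappa=\rho_0e^{\Psi}$ imply (B). We do not need their continuity and lower bound conditions on $\{\kappa>0\}$, nor $\deg\Psi\ge4$ for the convergence in $W_2$.

## 2. Earlier proofs, and what is new

Bashiri and Bovier [BB] rebuild the Ambrosio–Gigli–Savaré calculus for $W^L$; Peszek and Poyato [PP] later developed such a calculus in general. The proof of (II) in [BB] goes through $\Gamma$-convergence of the $N$-particle dissipation functionals. It uses the criteria of Fathi [Fa] and Mariani, and imports exponential tightness from Müller [Mü]. Their proof of (III) uses the Sandier–Serfaty scheme and Lisini's superposition theorem.

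Müller had proved a large deviation principle, with a different form of the rate function, by extending the method of Dawson and Gärtner [DG]. A hydrodynamic limit was proved in [BIM]. Tanaka's short contraction argument, developed in [CDFM], concerns Lipschitz drifts and does not identify the rate with $\mathcal J$. The recent viscosity approach of [Pe] concerns vanishing noise.

The contribution here is the proof, which uses none of those results. It rests on three observations.

1. Conditional quantiles embed $\mathcal P$ isometrically as a convex cone in a Hilbert space. Two elementary lemmas then replace the metric calculus.
2. A curve with finite action both forwards and backwards in time is regular. This gives the upper bound and the hydrodynamic limit, with no $N$-particle slopes or metric derivatives.
3. In quantile coordinates the cost of a drift is a norm in a fixed space. Truncation decreases this norm, and monotonicity makes the resulting curves converge. This reduces the difficult step of the lower bound to bounded drifts.

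Several ingredients are borrowed.

- The quantile method for flows on the line appears in [NS, BCDP], and the convexity of entropy is due to McCann [Mc].
- The action and its exponential martingale come from [DG, KO].
- For time reversal as a source of regularity and of gradient structure, see [Fö, GH].
- Viewing the Girsanov density as a function of the empirical measure is standard; see [Mü]. Averaging over cells is taken from [BB].
- Existence results like Lemma 4 go back to Carlen, Föllmer [Fö] and Cattiaux–Léonard [CL]. To my knowledge, its proof by truncation in rank is new.

The method needs real-valued spins. It does not cover the extension to vector spins suggested in a remark of [BB].

### Tools

Besides Itô's formula and the theorems of Girsanov and Fernique, we use four standard facts.

Let $\Phi$ be proper and lower semicontinuous on a Hilbert space $\mathbb L$, and $\lambda$-convex: $\Phi-\frac\lambda2\|\cdot\|^2$ is convex. Write $\xi\in\partial\Phi(X)$ if $\Phi(X)<\infty$ and $\Phi(Y)\ge\Phi(X)+\langle\xi,Y-X\rangle+\frac\lambda2\|Y-X\|^2$ for all $Y$.

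**(T1)** [Br, Theorem 3.6, Proposition 3.12] If $\Phi(X_0)<\infty$ and $f\in L^2(0,T;\mathbb L)$, then $\dot X+\partial\Phi(X)\ni f$ has a unique solution $X\in H^1(0,T;\mathbb L)$ starting at $X_0$. By monotonicity, two solutions satisfy $\frac d{dt}\|X-\tilde X\|\le-\lambda\|X-\tilde X\|+\|f-\tilde f\|$.

**(T2)** [Br, Lemma 3.3] If $X\in H^1(0,T;\mathbb L)$, $\xi\in L^2(0,T;\mathbb L)$ and $\xi_t\in\partial\Phi(X_t)$ a.e., then $\Phi(X_t)$ is finite and absolutely continuous on $[0,T]$, with derivative $\langle\xi_t,\dot X_t\rangle$.

**(T3)** [DZ, §6.2] For a probability $P$ and a finite measure $Q$ on a Polish space,
$$P[g]-\log Q[e^g]\le\mathcal H(P|Q)\quad\text{whenever }P[g^-]<\infty.$$
The supremum over $g\in C_b$ gives equality. The sublevel sets of $\mathcal H(\cdot|Q)$ are weakly compact.

**(T4)** [DZ, Theorem 4.1.11, Lemma 1.2.18] Exponentially tight laws $p_N$ satisfy the large deviation principle with good rate function $I$ if, for each $\nu$,
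$$\inf_{O}\limsup_N\tfrac1N\log p_N(O)\le-I(\nu)\le\inf_{O}\liminf_N\tfrac1N\log p_N(O),$$
where $O$ ranges over the open neighbourhoods of $\nu$.

## 3. Quantile coordinates and the proof of (I)

Let $\mathbb L=L^2(\mathbb T\times(0,1),dx\,du)$. For $\mu\in\mathcal P$, let $U(x,\cdot)$ be the distribution function of $\mu^x$, and $X(x,\cdot)=X_\mu(x,\cdot)$ its quantile function. Monotone couplings are optimal on the line, so
$$W^L(\mu,\sigma)=\|X_\mu-X_\sigma\|.$$
Thus $\mathcal P$ is identified with the closed convex cone of functions nondecreasing in $u$, and $AC$ with the $H^1$ curves in that cone. Extend $S$ and $F$ by $+\infty$ off the cone.

Write $f(X)$ for $f(x,X(x,u))$, so that $\mu(f)=\iint f(X)$. If $\mu$ has a density $\rho$, then $U(X)=u$, so $f\mapsto f(X)$ is unitary from $L^2(\mu)$ onto $\mathbb L$. Differentiating $U(X)=u$ almost everywhere gives
$$\rho(X)\,\partial_uX=1,\qquad S(\mu)=-\iint\log\partial_uX,\tag{4}$$
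where $\partial_u$ is the pointwise derivative. Conversely, if $\partial_uX>0$ a.e., then $\mu$ has a density, because $\int_{\{X\in B\}}\partial_uX\,du\le|B|$ for Borel $B\subset\mathbb R$. Hence $S$ is convex on $\mathbb L$.

The entropy $S$ is lower semicontinuous, since $S(\mu)=\mathcal H(\mu|e^{-\theta^2}dx\,d\theta)-\|X\|^2$. Also
$$\mathcal E(\mu)=\iint\Psi(X)-\tfrac12\langle X,h_\mu\rangle,$$
and $X\mapsto h_\mu$ is a symmetric linear map of norm at most $\|J\|_\infty$. So $F$ is $\lambda$-convex, and lower semicontinuous by Fatou's lemma.

Fix $\chi\in C_c^\infty(\mathbb R;[0,1])$ equal to $1$ near $0$, and put $\chi_n(\theta)=\chi(\theta/n)$.

**Lemma 1 (slope).** *Let $\mu\in\mathcal P$, and let $(\Phi,a)$ be $(S,0)$ or $(F,a_\mu)$. The following are equivalent:*

*(a) $\partial\Phi(X)\ne\emptyset$;*

*(b) $|\partial\Phi|(\mu)<\infty$;*

*(c) $\partial_\theta\mu+a\mu=w\mu$ in distributions, for some $w\in L^2(\mu)$.*

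*In that case $\partial\Phi(X)=\{w(X)\}$, $|\partial\Phi|(\mu)=\|w\|_\mu$ and $\|a\|_\mu\le C(1+\|w\|_\mu+\|X\|)$. The score $s=w-a$ satisfies*
$$\mu(sf)=-\mu(f')\tag{5}$$
*whenever $f\in L^2(\mu)$ is $C^1$ in $\theta$ and $f'\in L^1(\mu)$.*

*Proof.* (a)⇒(b). By definition, $|\partial\Phi|(\mu)\le\|\xi\|$ for every $\xi\in\partial\Phi(X)$.

(b)⇒(c). For $\beta\in C_c^\infty(\mathbb T\times\mathbb R)$ and small $|\varepsilon|$, the function $X+\varepsilon\beta(X)$ lies in the cone. By (4),
$$\frac d{d\varepsilon}\Big|_{\varepsilon=0}\Phi(X+\varepsilon\beta(X))=\mu(a\beta-\beta').$$
This is at most $|\partial\Phi|(\mu)\|\beta\|_\mu$ in absolute value. The Riesz theorem gives (c), with $\|w\|_\mu\le|\partial\Phi|(\mu)$. For any $\xi\in\partial\Phi(X)$ the same derivative equals $\langle\xi,\beta(X)\rangle$, which forces $\xi=w(X)$.

(c)⇒(a). If $\Phi=F$, test (c) with $\beta=\chi_n^2\Psi'$. Since $\Psi$ is a polynomial, $|\beta'|\le C(1+|\chi_n\Psi'|)$. Therefore
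$$\|\chi_n\Psi'\|_\mu^2\le(\|w\|_\mu+\|h_\mu\|_\infty+C)\|\chi_n\Psi'\|_\mu+C.$$
Letting $n\to\infty$ gives the bound on $a$, and also $\Psi\in L^1(\mu)$.

In both cases we now have $\partial_\theta\mu=s\mu$ with $s\in L^2(\mu)$. So almost every $\mu^x$ has a density $\rho(x,\cdot)\in W^{1,1}(\mathbb R)$ with $\rho'=s\rho$. Integrating $(f\rho)'$ gives (5). Since $\rho(x,\cdot)\le\mu^x(|s|)$, we have $S(\mu)\le\mu(|s|)<\infty$.

The function $r=\rho(X)=\int_0^us(X)$ is nonnegative and vanishes at $u=0$ and $u=1$. For $Y$ in the cone, in almost every fibre,
$$\int_0^1r\,\partial_uY\,du\le-\int_0^1s(X)Y\,du.$$
For bounded $Y$ this follows from $\partial_uY\,du\le dY$ and integration by parts. The general case follows by truncating $Y$. Moreover $\langle s(X),X\rangle=-1$ by (5). Hence, if $S(Y)<\infty$,
$$S(Y)-S(X)=-\iint\log(r\,\partial_uY)\ge1-\iint r\,\partial_uY\ge\langle s(X),Y-X\rangle.$$
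For $\Phi=F$, add the Taylor inequality $\mathcal E(Y)-\mathcal E(X)\ge\langle a(X),Y-X\rangle+\frac\lambda2\|Y-X\|^2$. ∎

Let $\mathcal D$ be the set of smooth functions $\varphi(t,x,\theta)$ that vanish for $t$ near $0$ and $T$ and have compactly supported $\varphi'$. The derivatives $\varphi'$ exhaust $C_c^\infty((0,T)\times\mathbb T\times\mathbb R)$. Since $\varphi$ is bounded, $(\chi_n\varphi)'\to\varphi'$ uniformly. So (1) may be tested against $\mathcal D$. The same cutoff shows that every element of $L^2(\mu)$ is tangent.

**Lemma 2 (velocity).** *Let $\nu$ be a weakly continuous curve in $\mathcal P$, with densities $\rho_t$ for a.e. $t$, and let $v\in L^2(\nu)$. Then (1) holds if and only if $X\in H^1(0,T;\mathbb L)$ and $\dot X=v(X)$.*

*Proof.* If $\dot X=v(X)$, differentiate $\nu_t(\varphi_t)=\iint\varphi_t(X_t)$ to obtain (1).

Conversely, test (1) with $\eta(t)\int_\theta^\infty\beta(x,z)\,dz$, where $\eta,\beta\in C_c^\infty$. By weak continuity, for every $t$,
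$$U_t=U_0-\int_0^tv_q\rho_q\,dq\quad\text{for a.e. }(x,\theta).$$
Take $\zeta\in C_c(\mathbb T\times(0,1))$ and put $Z(x,u)=\int_0^u\zeta(x,\cdot)$. The chain rule gives
$$Z(x,U_0)-Z(x,U_t)=\int_0^t\zeta(x,U_q)\,v_q\rho_q\,dq.$$
Integrate over $(x,\theta)$, using $Z(x,U_t)=\int_0^1\zeta\,1_{\{X_t\le\theta\}}\,du$. The result is
$$\langle\zeta,X_t-X_0\rangle=\int_0^t\langle\zeta,v_q(X_q)\rangle\,dq.$$
Such $\zeta$ are dense in $\mathbb L$. ∎

A regular curve therefore carries two fields $v,w\in L^2(\nu)$, determined by $\dot X=v(X)$ and $\partial F(X)=\{w(X)\}$. By (T2), $F(\nu_t)<\infty$ for all $t$, and $F(\nu_T)-F(\nu_0)=\nu(vw)$. Thus
$$\mathcal J(\nu)=\tfrac12\|v+w\|_\nu^2.\tag{6}$$

**Proof of (I).** Since $\tau(X_t)=X_\sigma$, condition (2) says that $-v_t(X_t)\in\partial F(X_t)$. By Lemma 2, gradient flows are exactly the $H^1$ solutions of $\dot X+\partial F(X)\ni0$. Now (T1) gives existence, uniqueness and contraction.

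By Lemma 1, these solutions are exactly the regular curves with $v=-w$. In particular they have densities at all times, and by (6) they are exactly the zeros of $\mathcal J\ge0$. Finally, if $\int_0^T|\partial F|^2(\mu_t)\,dt<\infty$, then (3) reads $\partial_t\mu=\partial_\theta(w\mu)$. By Lemma 2, this is equivalent to $\dot X=-w(X)$. ∎

This section applies without change with $\mathbb T^d$ in place of $\mathbb T$.

## 4. The action and time reversal

For $\varphi\in\mathcal D$ and $\nu\in\mathcal C$, put
$$A_\varphi(\nu)=-\int_0^T\nu_t\big(\partial_t\varphi+\varphi''-a_{\nu_t}\varphi'+(\varphi')^2\big)\,dt,\qquad A=\sup_{\varphi\in\mathcal D}A_\varphi .$$
Each $A_\varphi$ is continuous on $\mathcal C$. Write $\check\nu_t=\nu_{T-t}$.

**Lemma 3.** *Let $\nu\in\mathcal C$ take values in $\mathcal P$. If $\nu$ is regular, or if $A(\check\nu)<\infty$, then $A(\nu)=\frac12\mathcal J(\nu)$.*

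*Proof.* For regular $\nu$, Lemmas 1 and 2 give $A_\varphi(\nu)=\nu\big((v+w)\varphi'-(\varphi')^2\big)$. The functions $\varphi'$ are dense in $L^2(\nu)$. So $A(\nu)=\frac14\|v+w\|_\nu^2$, and (6) applies.

It remains to show that $\nu$ is regular when $A(\nu)$ and $A(\check\nu)$ are both finite. Scaling $\varphi$ shows that both linear forms
$$\varphi\mapsto\nu(\varphi''-a_{\nu_t}\varphi')\pm\nu(\partial_t\varphi)$$
are then bounded by $C\|\varphi'\|_\nu$. Hence so are their sum and difference. The Riesz theorem gives $v,w\in L^2(\nu)$ such that (1) holds and $\partial_\theta\nu+a_{\nu_t}\nu=w\nu$.

Testing the last identity against a countable dense family gives condition (c) of Lemma 1 for a.e. $t$. Thus $\nu_t$ has a density for a.e. $t$, and $\int_0^T|\partial F|^2(\nu_t)\,dt=\|w\|_\nu^2<\infty$. Lemma 2 gives $\nu\in AC$. ∎

By Itô's formula, $e^{NA_\varphi(K^N)}$ is the stochastic exponential of $\sqrt2\sum_k\int\varphi'(t,x_k,\theta^k_t)\,dB^k_t$ at time $T$. Since $\varphi'$ is bounded,
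$$\mathbb E\big[e^{NA_\varphi(K^N)}\,\big|\,\Theta_0\big]=1.\tag{7}$$

Let $\Pi_N$ be the path measure of the dynamics started from the unnormalised measure $\pi_N$. Let $\mathsf W_N$ be that of $\sqrt2B$ started from Lebesgue measure on $\mathbb R^N$. Girsanov's theorem, localised at exit times from balls, and Itô's formula give
$$\frac{d\Pi_N}{d\mathsf W_N}=\exp\Big(-\tfrac12H_N(\Theta_0)-\tfrac12H_N(\Theta_T)-\int_0^TV_N(\Theta_t)\,dt\Big),\tag{8}$$
where
$$V_N=\tfrac14|\nabla H_N|^2-\tfrac12\Delta H_N=NK^N\big(\tfrac14a_{K^N}^2-\tfrac12\Psi''\big)+\tfrac12J(0).$$
This formula has two consequences.

**Reversibility.** Both $\mathsf W_N$ and the density (8) are invariant under time reversal. So (7) implies
$$\Pi_N\big[g(\Theta_T)\,e^{NA_\varphi(\check K^N)}\big]=\pi_N(g)\qquad(g\ge0).\tag{9}$$

**Compactness.** By (A),
$$\Big|H_N-\sum_k\Psi(\theta^k)\Big|\le\tfrac12\|J\|_\infty|\Theta|^2\le\tfrac12\sum_k\Psi(\theta^k)+CN,\tag{10}$$
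and hence $H_N\ge c|\Theta|^2-CN$. Also $V_N\ge-CN$. This is clear if $\deg\Psi=2$. Otherwise it follows from $K^N(a_{K^N}^2)\ge K^N\big(\frac12(\Psi')^2-\|J\|_\infty^2\theta^2\big)$ by comparing degrees.

By (8), $\Pi_N$ is therefore at most $e^{CN}$ times the law of $N$ independent Brownian motions with a fixed Gaussian initial law. Put $R=\frac1N\sum_k\|\theta^k\|_{C^{1/4}}^2$, where the Hölder norm includes the supremum norm. Fernique's theorem gives
$$\Pi_N[e^{cNR}]\le e^{CN},\qquad\text{and in particular }\pi_N(1)\le e^{CN}.\tag{11}$$
If $R\le L$, then $K^N$ belongs to
$$\mathcal K_L=\big\{\nu:\ \nu_t(\theta^2)\le L,\ \ W_1(\nu_q,\nu_t)\le\sqrt L\,|t-q|^{1/4}\text{ for all }q,t\big\},$$
which is compact in $\mathcal C$ by the Arzelà–Ascoli theorem.

## 5. Proof of (II): the upper bound

Assume (B). We abbreviate $Q_N(K^N\in O)$ to $Q_N(O)$, and similarly for other measures.

First,
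$$x\mapsto\rho_0(x,\cdot)\quad\text{is uniformly continuous from }\mathbb T\text{ to }L^1(\mathbb R).\tag{12}$$
Indeed, the $L^1$ distance between two fibres is $2\int(\rho_0(y,\theta)-\rho_0(x,\theta))^+d\theta$. This tends to $0$ as $y\to x$, by upper semicontinuity and dominated convergence.

Next, (B) and (10) give $\int(d\mu_0^N/d\pi_N)^2d\pi_N\le\big(C\int e^{-\Psi/4}\big)^N$. By Cauchy–Schwarz,
$$Q_N[g]\le e^{CN}\,\Pi_N[g^2]^{1/2}\qquad(g\ge0).\tag{13}$$
Together with (11), this proves exponential tightness.

Fix $\nu\in\mathcal C$ and a real number $m<I(\nu)$. We find an open set $O\ni\nu$ with $Q_N(O)\le e^{-mN+o(N)}$.

* If some $\nu_t$ does not have Lebesgue first marginal, then a small neighbourhood of $\nu$ contains no value of $K^N$ for large $N$.
* If $\nu$ lies in no $\mathcal K_L$, take $O=\mathcal K_L^c$ with $L$ large.
* If $A(\check\nu)=\infty$, choose $M$ large and $\varphi$ with $A_\varphi(\check\nu)>M$. For $O=\{\eta:A_\varphi(\check\eta)>M\}$, (9) gives $\Pi_N(O)\le e^{(C-M)N}$. Now apply (13).

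In the remaining case, Lemma 3 gives $I(\nu)=\mathcal H(\nu_0|\mu_0)+A(\nu)$. By (T3), we can choose $f\in C_b$ with $\mu_0(e^f)=1$, and $\varphi\in\mathcal D$, such that
$$O=\{\eta:\eta_0(f)+A_\varphi(\eta)>m\}$$
contains $\nu$. By (7), the arithmetic–geometric mean inequality and (12),
$$e^{mN}Q_N(O)\le\prod_k\int(e^f\rho_0)(x_k,\theta)\,d\theta\le\Big(\frac1N\sum_k\int(e^f\rho_0)(x_k,\theta)\,d\theta\Big)^N=e^{o(N)}.$$
This proves the first inequality in (T4).

## 6. Proof of (II): the lower bound

For $\sigma\in\mathcal P$, let $\mathsf W_\sigma$ be the law on $\mathbb T\times C[0,T]$ of $(x,\theta+\sqrt2B)$, where $(x,\theta)\sim\sigma$ is independent of $B$. Write $(x,\omega)$ for a point of this space.

**Lemma 4 (truncation in rank).** *Let $\nu\in AC$ satisfy $\dot X+\partial S(X)\ni f$, with $f\in L^2(0,T;\mathbb L)$. There is a probability $P$ under which $(x,\omega_t)$ has law $\nu_t$ for every $t$, and*
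$$\mathcal H(P|\mathsf W_{\nu_0})\le\frac14\int_0^T\|f_t\|^2dt.$$

*Proof.* Suppose first that $f$ is bounded. Put $b_t(x,\theta)=f_t(x,U_t(x,\theta))$, so that $b(X)=f$. Use Girsanov's theorem to add the bounded drift $b_t(x,\omega_t)$ to $\mathsf W_{\nu_0}$. The resulting law $P$, with marginals $\tilde\nu_t$, has entropy $\frac14\|b\|^2_{\tilde\nu}$. It suffices to prove $\tilde\nu=\nu$.

Fix $t$ and $\psi\in C_c^\infty(\mathbb T\times\mathbb R)$ with $|\psi|\le1$. Put $\varphi_q=e^{(t-q)\partial_\theta^2}\psi$, so that $|\varphi_q'|\le(t-q)^{-1/2}$. By Lemma 1, $\dot X=(b-s)(X)$. Differentiating $\iint\varphi_q(X_q)$ and using (5) gives
$$\nu_t(\psi)=\nu_0(\varphi_0)+\int_0^t\nu_q(b_q\varphi_q')\,dq.$$
By Itô's formula, $\tilde\nu$ satisfies the same identity. Hence $\delta(t)=\|\nu_t-\tilde\nu_t\|_{TV}\le2$ satisfies
$$\delta(t)\le\|b\|_\infty\int_0^t(t-q)^{-1/2}\delta(q)\,dq.$$
Iterating once and applying Gronwall's lemma gives $\delta=0$.

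For general $f$, put $f^n=f1_{\{|f|\le n\}}$. By (T2), $S(X_0)<\infty$. So (T1) gives a solution of $\dot X^n+\partial S(X^n)\ni f^n$ starting at $X_0$, and
$$\sup_t\|X^n_t-X_t\|\le\int_0^T\|f^n_t-f_t\|\,dt\to0.$$
The laws $P^n$ from the bounded case all have entropy at most $\frac14\int_0^T\|f_t\|^2dt$. By (T3), they have a weak limit point $P$ satisfying the same bound. Its marginals are $\nu_t$, because $X_t^n\to X_t$. ∎

Now assume (B) and fix $\nu$ with $I(\nu)<\infty$. We must show that $\liminf\frac1N\log Q_N(O)\ge-I(\nu)$ for every open $O\ni\nu$.

**Step 1: averaging the initial law.** Let $\bar Q_N$ be the law of the dynamics with $\rho_0(x_k,\cdot)$ replaced by the average of $\rho_0(x,\cdot)$ over the cell $[x_k,x_k+1/N)$. It suffices to prove the lower bound for $\bar Q_N$.

To see this, use (12) to couple the two initial values independently in $k$, so that each pair differs with probability at most $\varepsilon_N\to0$. Drive both systems by the same Brownian motions, and put $D_t=\frac1N\sum_k|\theta_t^k-\bar\theta^k_t|$. Subtracting the equations gives $\dot D\le-\lambda D$, and so
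$$W_1(K_t^N,\bar K_t^N)\le D_t\le e^{-\lambda t}D_0.$$
The initial laws have uniform Gaussian tails. By Cauchy–Schwarz, for each $M>0$,
$$\mathbb E\,e^{MND_0}\le(1+C_M\sqrt{\varepsilon_N})^N=e^{o(N)}.$$
Hence $\frac1N\log\mathbb P(D_0>\delta)\to-\infty$ for every $\delta>0$. Lower bounds for balls therefore pass from $\bar Q_N$ to $Q_N$. Note that (13) also holds for $\bar Q_N$, with the same proof.

This step matters when the support of $\rho_0(x,\cdot)$ moves with $x$. The cell averages then need not be absolutely continuous with respect to the sampled initial laws.

**Step 2: a product law following $\nu$.** The curve $\nu$ is regular. Write $a=a_{\nu_t}$ and $s=w-a$. By Lemma 1, $a,s\in L^2(\nu)$ and $\dot X+\partial S(X)\ni(v+s)(X)$. Lemma 4 and the chain rule for relative entropy give a law $P$ with marginals $\nu_t$ and
$$\mathcal H(P|\mathsf W_{\mu_0})\le\mathcal H(\nu_0|\mu_0)+\tfrac14\|v+s\|_\nu^2.\tag{14}$$
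Take independent pairs $(y_k,\theta^k)$, where the $k$-th has law $P$ conditioned on $x$ lying in the $k$-th cell. Let $P_N$ be the law of $(\theta^k)_k$. By construction,
$$\mathbb E\,\frac1N\sum_kg(y_k,\theta^k_t)=\nu_t(g)\qquad\text{for }g\in L^1(\nu_t).\tag{15}$$

**Step 3: its entropy.** Let $\bar{\mathsf W}_N$ be the law of $\sqrt2B$ started from the averaged initial law. Then $\frac1N\mathcal H(P_N|\bar{\mathsf W}_N)$ is the relative entropy of the images of $P$ and $\mathsf W_{\mu_0}$ under $(x,\omega)\mapsto(\lfloor Nx\rfloor,\omega)$. It is therefore at most $\mathcal H(P|\mathsf W_{\mu_0})$.

By (8), $d\bar Q_N/d\bar{\mathsf W}_N=\exp(-NG(K^N)-TJ(0)/2)$, where
$$G(\eta)=\tfrac12\mathcal E(\eta_T)-\tfrac12\mathcal E(\eta_0)+\int_0^T\eta_t\big(\tfrac14a_{\eta_t}^2-\tfrac12\Psi''\big)\,dt.$$
Thus
$$\tfrac1N\mathcal H(P_N|\bar Q_N)\le\mathcal H(P|\mathsf W_{\mu_0})+P_N[G(K^N)]+O(1/N).\tag{16}$$

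We claim that $P_N[G(K^N)]\to G(\nu)$. By independence, $h_{K_t^N}(x_k)$ has variance at most $\|J\|_\infty^2\nu_t(\theta^2)/N$. With (15) and the uniform continuity of $J$, this gives
$$\sup_{k,t}\mathbb E\,|h_{K^N_t}(x_k)-h_{\nu_t}(y_k)|^2\to0.$$
Replace each $h_{K^N_t}(x_k)$ by $h_{\nu_t}(y_k)$ in $G(K^N)$. By (15), the expectation becomes exactly $G(\nu)$. By Cauchy–Schwarz the error tends to zero, since $a\in L^2(\nu)$ and $\sup_t\nu_t(\theta^2)<\infty$. This proves the claim.

By (T2), $\nu(vs)=S(\nu_T)-S(\nu_0)$. By (5), $\nu(sa)=-\nu(\Psi'')$. Expanding the squares therefore gives
$$\tfrac14\|v+s\|_\nu^2+G(\nu)=\tfrac14\|v\|_\nu^2+\tfrac14\|s+a\|_\nu^2+\tfrac12\big(F(\nu_T)-F(\nu_0)\big)=\tfrac12\mathcal J(\nu).$$
Combining this with (14) and (16),
$$\limsup_N\tfrac1N\mathcal H(P_N|\bar Q_N)\le I(\nu).\tag{17}$$

**Step 4: conclusion.** By (17), (T3), (11) and (13), $P_N[R]$ is bounded. So $K^N$ is tight in $\mathcal C$ under $P_N$. For each $t$ and $g\in C_b$, independence and (15) give $K_t^N(g)\to\nu_t(g)$ in probability. Hence $P_N(O)\to1$.

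Apply (T3) to the function $-\log\bar Q_N(O)\cdot1_O$. It gives
$$-P_N(O)\log\bar Q_N(O)\le\mathcal H(P_N|\bar Q_N)+\log2.$$
With (17), this is the required lower bound. Now (T4) proves (II). ∎

## 7. Proof of (III)

**Step 1: (B) implies (B′).** Independence and (12) give $K^N_0\to\mu_0$. By (12) and the bound on $\rho_0$, the integrals over $\theta$ of $\rho_0\log\rho_0$, $\Psi\rho_0$ and $\theta\rho_0$ are continuous in $x$. Up to an $O(1/N)$ diagonal term, $F_0^N$ is a Riemann sum for $F(\mu_0)<\infty$ built from these functions. So we may assume (B′).

**Step 2: convergence of paths.** We have $\mathcal H(Q_N|\Pi_N)=NF_0^N\le CN$ for large $N$. By (T3) and (11), $Q_N[R]\le C$, so $K^N$ is tight in $\mathcal C$. Any limit law $\Upsilon$ is carried by curves in $\bigcup_L\mathcal K_L$ that take values in $\mathcal P$ and start at $\mu_0$.

Since $\mathcal C$ is separable and the $A_\varphi$ are continuous, $A=\sup_jA_{\varphi_j}$ for some sequence with $\varphi_1=0$. By (7), $Q_N(A_{\varphi_j}>\varepsilon)\le e^{-\varepsilon N}$. Hence $A(\nu)=0$ for $\Upsilon$-a.e. $\nu$.

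By (T3) and (9),
$$Q_N\Big[\max_{j\le n}A_{\varphi_j}(\check K^N)\Big]\le C+\frac{\log n}N.$$
The maximum is nonnegative and continuous. Letting $N\to\infty$ and then $n\to\infty$ shows that $A(\check\nu)<\infty$ for $\Upsilon$-a.e. $\nu$. By Lemma 3, $\mathcal J=0$ almost surely, and (I) gives $\Upsilon=\delta_\mu$.

**Step 3: an upper bound on the free energy.** Apply (T3) to $Q_N$, $\Pi_N$ and
$$g=\log\frac{d\mu_T^N}{d\pi_N}(\Theta_T)+NA_\varphi(\check K^N).$$
By (9), $\Pi_N[e^g]=1$, so
$$F_T^N+Q_N[A_\varphi(\check K^N)]\le F_0^N.$$
The expectation tends to $A_\varphi(\check\mu)$, because $|A_\varphi(\check K^N)|\le C_\varphi(1+\sqrt R)$ is uniformly integrable. By Lemma 3 and $\mathcal J(\mu)=0$,
$$\sup_\varphi A_\varphi(\check\mu)=\tfrac12\mathcal J(\check\mu)=F(\mu_0)-F(\mu_T).$$
Thus $\limsup F^N_T\le F(\mu_T)$. Since $T$ was arbitrary, the same holds at every time $t$.

**Step 4: the matching bound, and convergence in $W_2$.** Put $\varepsilon=c_0/4$ and $\gamma=e^{-\varepsilon\theta^2}d\theta$. Then
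$$F^N_t=\tfrac1N\mathcal H(\mu_t^N|\gamma^{\otimes N})+Q_N\big[\mathcal E(K^N_t)-2\varepsilon K^N_t(\theta^2)\big]+\varepsilon\,Q_N[K_t^N(\theta^2)],$$
$$F(\mu_t)=\mathcal H(\mu_t|dx\otimes\gamma)+\big[\mathcal E(\mu_t)-2\varepsilon\mu_t(\theta^2)\big]+\varepsilon\,\mu_t(\theta^2).$$
Each term in the first line has lower limit at least the corresponding term in the second.

For the first term, (T3) and concavity of the logarithm give, for $f\in C_b$,
$$\tfrac1N\mathcal H(\mu_t^N|\gamma^{\otimes N})\ge Q_N[K^N_t(f)]-\log\Big(\frac1N\sum_k\gamma\big(e^{f(x_k,\cdot)}\big)\Big).$$
Let $N\to\infty$ and take the supremum over $f$. The other two terms are expected integrals against $K^N_t\otimes K^N_t$ of continuous functions that are bounded below, by (A). They are therefore lower semicontinuous under weak convergence.

Together with Step 3, this gives $F^N_t\to F(\mu_t)$, and forces each of the three terms to converge. In particular, $Q_N[K^N_t(\theta^2)]\to\mu_t(\theta^2)$. The negative part of $K^N_t(\theta^2)-\mu_t(\theta^2)$ is bounded, and tends to zero in probability by Step 2. Hence $K^N_t(\theta^2)\to\mu_t(\theta^2)$ in $L^1$. Weak convergence together with convergence of second moments is convergence in $W_2$. ∎

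## References

[BB] K. Bashiri, A. Bovier, *Gradient flow approach to local mean-field spin systems*, Stochastic Process. Appl. 130 (2020); arXiv, June 2018.

[BCDP] G. Bonaschi, J. A. Carrillo, M. Di Francesco, M. Peletier, *Equivalence of gradient flows and entropy solutions for singular nonlocal interaction equations in 1D*, ESAIM Control Optim. Calc. Var. 21 (2015).

[BIM] A. Bovier, D. Ioffe, P. Müller, *The hydrodynamic limit for local mean-field dynamics with unbounded spins*, arXiv:1805.00641.

[Br] H. Brezis, *Opérateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert*, North-Holland, 1973.

[CDFM] M. Coghi, J.-D. Deuschel, P. Friz, M. Maurelli, *Pathwise McKean–Vlasov theory with additive noise*, arXiv:1812.11773.

[CL] P. Cattiaux, C. Léonard, *Minimization of the Kullback information of diffusion processes*, Ann. Inst. H. Poincaré Probab. Statist. 30 (1994).

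[DG] D. Dawson, J. Gärtner, *Large deviations from the McKean–Vlasov limit for weakly interacting diffusions*, Stochastics 20 (1987).

[DZ] A. Dembo, O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[Fa] M. Fathi, *A gradient flow approach to large deviations for diffusion processes*, arXiv:1405.3910.

[Fö] H. Föllmer, *Random fields and diffusion processes*, Lecture Notes in Math. 1362, Springer, 1988.

[GH] B. Gess, D. Heydecker, *The porous medium equation: large deviations and gradient flow with degenerate and unbounded diffusion*, arXiv:2303.11289.

[KO] C. Kipnis, S. Olla, *Large deviations from the hydrodynamical limit for a system of independent Brownian particles*, Stochastics Stochastics Rep. 33 (1990).

[Mc] R. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).

[Mü] P. E. Müller, *Path large deviations for interacting diffusions with local mean-field interactions in random environment*, arXiv:1512.05323.

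[NS] L. Natile, G. Savaré, *A Wasserstein approach to the one-dimensional sticky particle system*, SIAM J. Math. Anal. 41 (2009).

[Pe] V. Pesce, *Large deviations for mean field particle systems via analysis on spaces of measures*, arXiv:2610.06333.

[PP] J. Peszek, D. Poyato, *Heterogeneous gradient flows in the topology of fibered optimal transport*, arXiv:2203.08104.
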